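# A Short Proof for Labelled Well-Quasi-Ordered Classes of Bounded Linear Clique-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez proved that a class of graphs MSO-interpreted in finite words is labelled-well-quasi-ordered as soon as it is well-quasi-ordered with a computable finite number of labels, and that this property is decidable. We give a short and elementary proof, in which two labels suffice. We subtract a matrix of small rank from the adjacency matrix and read the result as a directed graph. Two labels force its finite distances to be bounded. Its strongly connected components then decompose the graph into simpler pieces, and Higman's lemma completes an induction on the rank. No monoids or factorization forests are used.

## 1 Introduction

Finite graphs are well-quasi-ordered by the minor relation [RS04], but not by the induced subgraph relation, for which the cycles form an infinite antichain. Labelling the vertices makes the requirement stricter. Paths are well-quasi-ordered, for instance, while paths with black endpoints and white inner vertices are pairwise incomparable. Two conjectures associated with Pouzet [Pou72] predict that richer sets of labels reveal nothing more. We list them as Lopez does [Lop25].

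**Conjecture 1 (Pouzet 1).** A hereditary class of graphs that is well-quasi-ordered with two labels is so with any finite number of labels.

**Conjecture 2 (Pouzet 2).** A class of graphs that is well-quasi-ordered with any finite number of labels is so with labels from any well-quasi-order.

Daligault, Rao and Thomassé [DRT10] settled these questions for the classes generated by a set of relabelling functions. Lopez [Lop25] treated the image of an arbitrary MSO-interpretation of words. His main theorem says that a computable number $k$ of labels is as strong as any well-quasi-order of labels, and that the resulting property is decidable. The proof applies Simon's factorization forest theorem [Sim90] to an algebra of monoid-labelled graphs, and studies which idempotent products can be split.

Dumas and Lopez [DL26] extended the theorem from words to trees and obtained $k=2$, using forward Ramseyan splits and the gap embedding on trees. Duron, Mählmann and Toruńczyk [DMT26] then showed that hereditary classes that are well-quasi-ordered with two labels have bounded clique-width. Combined with [DL26], this proves both conjectures for graphs.

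**Contributions.** We reprove the main theorem of [Lop25], including decidability, with $k=2$ (Theorem 14). Besides elementary facts, we use only Higman's lemma and the translation of MSO into finite automata.

The earlier proofs first give each word or tree a Ramsey-type factorization, and then analyse embeddings between factorized objects. We work on the graph itself. A bounded number of vertices determines a directed graph, which we call a *residual digraph*. Any embedding that respects these vertices preserves its arcs, so two labels bound its distances. Its strongly connected components give the decomposition needed for Higman's lemma, and the lengths of its paths give the decision procedure.

The equivalence never uses that the class is hereditary or definable. It therefore holds for every class of bounded linear clique-width (Corollary 15). This confirms, in the linear case, an extension to non-hereditary classes that is anticipated in [DL26].

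Several ideas come from earlier work.

- From [Lop25] we keep the plan of an induction of bounded depth driven by Higman's lemma, and the reduction of the decision problem to the finiteness of a regular language.
- Residual digraphs are Schur complements. They are a linear-algebraic form of the directed flips with which Bojańczyk, Pilipczuk, Przybyszewski, Sokołowski and Stamoulis describe cuts of low rank [BPP+25, Section 6.1.1].
- Measuring cuts by rank is due to Oum and Seymour [OS06]. Sequences of low-rank separators also appear in [DMT26]. Our greedy choice of blocks resembles a step in the usual proofs of Simon's theorem.
- Spending one label on a bounded set of vertices is a standard device; see [Pou72] and [DRT10, Proposition 3].

**Outline.** Section 2 fixes the definitions and extracts the one combinatorial property of interpretations that we need. Section 3 introduces residual digraphs and derives the theorem. The lemmas are proved in full in Appendices A and B.

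## 2 Preliminaries

Graphs are finite, simple and undirected. An *embedding* is an injective map on vertices that preserves edges and non-edges. We write $G[X]$ for the subgraph induced by $X$, and ${\downarrow}\mathcal C$ for the class of induced subgraphs of members of $\mathcal C$. The class is *hereditary* if ${\downarrow}\mathcal C=\mathcal C$.

A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence has indices $i<j$ with $x_i\le x_j$. Equivalently, every infinite sequence has an infinite non-decreasing subsequence. It follows that the product of a wqo with a finite set, ordered by equality, is a wqo.

**Theorem 3 (Higman [Hig52]).** *Let $Q$ be a wqo. Put $x_1\cdots x_m\le y_1\cdots y_n$ if some strictly increasing map $f$ satisfies $x_i\le y_{f(i)}$ for all $i$. Then the finite words over $Q$ form a wqo.*

A *$Q$-labelled graph* carries a map $\ell$ from its vertices to a quasi-order $Q$. An embedding $h$ of labelled graphs must also satisfy $\ell(x)\le\ell(h(x))$ for all $x$. A class $\mathcal C$ is

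- *$k$-wqo* if its $Q$-labelled members form a wqo under embedding when $Q$ is a $k$-element set ordered by equality;
- *$\infty$-wqo* if it is $k$-wqo for every $k$;
- *labelled-wqo* if its $Q$-labelled members form a wqo for every wqo $Q$.

These properties pass to subclasses.

### 2.1 Representing Classes of Graphs

We use the Büchi–Elgot–Trakhtenbrot theorem [Tho97]: from an MSO formula on words one can compute a deterministic finite automaton that reads a word, with the values of the free variables marked on it, and accepts exactly when the formula holds.

**Definition 4.** An *MSO-interpretation* $I$ consists of MSO formulas $\varphi_\Delta$, $\varphi_{\rm dom}(x)$ and $\varphi_{\rm edge}(x,y)$ on words over a finite alphabet $\Sigma$. The vertices of $I(w)$ are the positions of $w$ satisfying $\varphi_{\rm dom}$, and two vertices $x<y$ are adjacent when $\varphi_{\rm edge}(x,y)$ holds. The *image* of $I$ is $\mathrm{Im}(I)=\{I(w): w\models\varphi_\Delta\}$. A class has *bounded linear clique-width* if it is contained in such an image.

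All matrices are over $\mathbb F_2$. We write $M$ for the adjacency matrix of the graph under discussion, and $M[X,Y]$ for its submatrix with rows $X$ and columns $Y$. An empty matrix has rank $0$.

Suppose that the vertices of $G$ are numbered $1,\dots,n$, and write $(s,t]=\{s+1,\dots,t\}$. For $0\le s\le t\le n$, put
$$\rho_G(s,t)=\operatorname{rank} M\big[(0,s],\,(t,n]\big].$$
This is the rank of the adjacency between the vertices to the left of $(s,t]$ and those to its right. Shrinking the interval enlarges the matrix, so
$$\rho_G(s,t)\le\rho_G(s',t')\qquad\text{whenever } s\le s'\le t'\le t. \tag{1}$$
The *width* of the numbered graph $G$ is $\max_t\rho_G(t,t)$.

**Lemma 5 (Bounded Width).** *From $I$ one can compute $q\in\mathbb N$ such that every graph $I(w)$, numbered from left to right, has width at most $q$.*

## 3 Residual Digraphs and Well-Quasi-Orders

### 3.1 Distances in Residual Digraphs

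An invertible submatrix of $M$ extends to a matrix of the same rank on all vertices. We record where this extension differs from $M$.

**Definition 6.** A *frame of size $r\ge0$* in a graph $G$ with vertex set $V$ is a pair $(A,B)$ of $r$-tuples of vertices such that $M[A,B]$ is invertible. It determines the matrix
$$L=M[V,B]\;M[A,B]^{-1}\,M[A,V]$$
of rank at most $r$, with $L=0$ when $r=0$. The *residual digraph* $D(G,A,B)$ has vertex set $V$, and an arc $x\to y$ for all distinct $x,y$ with $M[x,y]\ne L[x,y]$.

The definition is *local*: whether $(A,B)$ is a frame, and whether $x\to y$ is an arc, depend only on the adjacencies among $x$, $y$ and the entries of $A$ and $B$. An embedding $h\colon G\to H$ therefore sends frames to frames, and
$$x\to y\ \text{ in } D(G,A,B)\iff h(x)\to h(y)\ \text{ in } D(H,h(A),h(B)). \tag{2}$$

The extension is exact on every submatrix that contains the frame and has the same rank.

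**Lemma 7 (Cuts Without Arcs).** *Let $(A,B)$ be a frame of size $r$, and let $X\supseteq A$ and $Y\supseteq B$ satisfy $\operatorname{rank}M[X,Y]=r$. Then $D(G,A,B)$ has no arc from $X$ to $Y$.*

Let $\delta_r(\mathcal C)\in\mathbb N\cup\{\infty\}$ be the supremum of the *finite* directed distances in the digraphs $D(G,A,B)$, over all $G\in\mathcal C$ and all frames of size $r$. The supremum of the empty set is $0$.

**Example 8.** The empty frame gives back $G$, with each edge directed both ways. Hence $\delta_0=\infty$ for the class of paths.

Now take the half-graph on $a_1<b_1<\dots<a_n<b_n$, whose edges are the pairs $a_ib_j$ with $i\le j$, and the frame $(a_1,b_n)$. The arcs are $a_i\to b_j$ for $i>j$ and $b_j\to a_i$ for $i\le j$. They all point to the left, so every strongly connected component is a single vertex.

The first part of the example extends to all frames. One label can hold a frame and two further vertices in place, and by (2) an embedding cannot then increase the distance between these vertices.

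**Lemma 9 (Two Labels Bound Distances).** *If $\mathcal C$ is $2$-wqo, then $\delta_r(\mathcal C)<\infty$ for every $r$.*

### 3.2 Ordering Graphs With Bounded Distances

For the converse we need one operation on graphs.

**Definition 10.** Let $\mathcal D$ be a class of graphs and $d\in\mathbb N$. A graph $G$ belongs to the class $S_d(\mathcal D)$ of *$d$-sums* if there are a partition $V_1,\dots,V_m$ of its vertices, with every $G[V_i]\in\mathcal D$, and a matrix $L$ of rank at most $d$ such that
$$M[x,y]=L[x,y]\qquad\text{whenever } x\in V_i,\ y\in V_j,\ i<j.$$

The number of parts is unrestricted, parts may be empty, and $L$ need not be symmetric. Note that $\mathcal D\subseteq S_d(\mathcal D)$, and that $S_d(\mathcal D)$ is hereditary if $\mathcal D$ is. A $d$-sum can be read as a word of labelled graphs, so Higman's lemma applies to it.

**Lemma 11 (Sums).** *If $\mathcal D$ is labelled-wqo, then so is $S_d(\mathcal D)$.*

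Every graph is a sum of the strongly connected components of any of its residual digraphs. The next lemma chooses the frame so that these components are simpler than the graph. An interval with $\rho_G=r$ is cut into minimal blocks with $\rho_G=r$. By Lemma 7, no arc jumps forward over a block. If distances are bounded, each component therefore meets boundedly many blocks. Removing the last vertex of a block increases $\rho_G$, which allows a downward induction on $r$.

**Lemma 12 (Decomposition).** *Let $\mathcal C$ be a class of numbered graphs of width at most $q$. If $\delta_r(\mathcal C)<\infty$ for all $r\le q$, then ${\downarrow}\mathcal C$ is labelled-wqo.*

### 3.3 Deciding Bounded Distances

To obtain an algorithm, we replace shortest paths by inclusion-minimal sets, which MSO can define. A set $X$ of vertices of $G$ is an *$r$-witness* if, for some frame $(A,B)$ of size $r$ and some vertices $u,v$, it is inclusion-minimal among the sets that contain $A$, $B$ and a directed path of $D(G,A,B)$ from $u$ to $v$. Let $\omega_r(\mathcal C)$ be the supremum of the sizes of $r$-witnesses in graphs of $\mathcal C$.

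**Lemma 13 (Witnesses).** *Every class $\mathcal C$ satisfies*
$$\delta_r(\mathcal C)\le\omega_r(\mathcal C)\le\delta_r({\downarrow}\mathcal C)+2r+1.$$
*Given $I$ and $r$, it is decidable whether $\omega_r(\mathrm{Im}(I))<\infty$.*

We can now derive the main theorem of [Lop25], with the constant $k=2$.

**Theorem 14 (Main Result).** *For the image $\mathcal C$ of an MSO-interpretation $I$, the following are equivalent:*

1. *$\mathcal C$ is $2$-wqo;*
2. *$\mathcal C$ is $\infty$-wqo;*
3. *$\mathcal C$ is labelled-wqo.*

*Given $I$, one can decide whether they hold.*

*Proof.* Clearly $3\Rightarrow2\Rightarrow1$. Compute $q$ by Lemma 5. Lemmas 9 and 12 give
$$\mathcal C\text{ is $2$-wqo}\ \Longrightarrow\ \delta_r(\mathcal C)<\infty\text{ for all }r\le q\ \Longrightarrow\ {\downarrow}\mathcal C\text{ is labelled-wqo}, \tag{3}$$
which proves $1\Rightarrow3$.

We claim that the three properties hold exactly when $\omega_r(\mathcal C)<\infty$ for all $r\le q$. This condition is decidable by Lemma 13. If the properties hold, then ${\downarrow}\mathcal C$ is $2$-wqo by (3). So $\delta_r({\downarrow}\mathcal C)$ is finite by Lemma 9, and $\omega_r(\mathcal C)$ is finite by Lemma 13. Conversely, if $\omega_r(\mathcal C)$ is finite for all $r\le q$, then so is $\delta_r(\mathcal C)$, and the second implication of (3) applies. ∎

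The implications (3) use nothing about $\mathcal C$ except the bound on its width, so they also apply to subclasses of $\mathrm{Im}(I)$.

**Corollary 15 (Bounded Linear Clique-Width).** *For every class of bounded linear clique-width, hereditary or not, being $2$-wqo, $\infty$-wqo and labelled-wqo are equivalent.*

## 4 Outlook

**Trees.** Lemmas 7, 9 and 11 make no assumption on width. The linear order matters in Lemma 12, where an interval is cut into consecutive blocks. We do not prove an analogue for tree-shaped decompositions, so the theorem of [DL26] on bounded clique-width is not recovered here. Such an analogue could also shorten the proof of Pouzet's conjectures for graphs.

**Complexity.** Our algorithm translates MSO formulas into automata, and we have not tried to make it efficient. It would be interesting to determine the complexity of the problem when the interpretation is already given by automata.

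## A Proofs of Section 2

**Proof of Lemma 5.** Let $q$ be the number of states of a deterministic automaton for $\varphi_{\rm edge}(x,y)$. Given $t$, write $w=w_1w_2$ with the first $t$ vertices of $I(w)$ in $w_1$ and the others in $w_2$. For vertices $x$ in $w_1$ and $y$ in $w_2$, the entry $M[x,y]$ is determined by $y$ and by the state reached after reading $w_1$ with $x$ marked. So $M[(0,t],(t,n]]$ has at most $q$ distinct rows, and its rank is at most $q$. ∎

## B Proofs of Section 3

**Proof of Lemma 7.** The $r$ rows of $M[X,Y]$ indexed by $A$ are independent, so they span its row space. For $x\in X$, write $M[x,Y]=\lambda\,M[A,Y]$. The columns indexed by $B$ give $\lambda=M[x,B]\,M[A,B]^{-1}$. Hence $M[x,y]=L[x,y]$ for all $y\in Y$. ∎

**Proof of Lemma 9.** Suppose that $\delta_r(\mathcal C)=\infty$. Choose graphs $G_i\in\mathcal C$, frames $(A_i,B_i)$ of size $r$ and vertices $u_i,v_i$ such that the distances $d_i$ from $u_i$ to $v_i$ in $D(G_i,A_i,B_i)$ are finite and strictly increasing. Let $c_i$ be the $(2r+2)$-tuple $(A_i,B_i,u_i,v_i)$, and let $T_i$ be its set of entries. Label $T_i$ black and all other vertices white.

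After passing to a subsequence, all $T_i$ have the same size and there are label-preserving embeddings $G_1\to G_2\to\cdots$. For $i\le j$, their composite $h_{ij}\colon G_i\to G_j$ maps $T_i$ bijectively onto $T_j$. The tuples $h_{1i}^{-1}(c_i)$ lie in the finite set $T_1^{2r+2}$, so two of them, with indices $i<j$, are the same tuple $c$. Then
$$h_{ij}(c_i)=h_{ij}(h_{1i}(c))=h_{1j}(c)=c_j.$$
By (2), $h_{ij}$ maps a shortest path from $u_i$ to $v_i$ to a path from $u_j$ to $v_j$ in $D(G_j,A_j,B_j)$. Hence $d_j\le d_i$, a contradiction. ∎

**Proof of Lemma 11.** Let $Q$ be a wqo. For each $Q$-labelled $G\in S_d(\mathcal D)$, fix $V_1,\dots,V_m$ and $L$ as in Definition 10. Since $L$ has rank at most $d$, we can write $L[x,y]=\alpha(x)\cdot\beta(y)$ with $\alpha(x),\beta(y)\in\mathbb F_2^d$. Add $(\alpha(x),\beta(x))$ to the label of each vertex $x$, to be compared by equality. Encode $G$ by the word $G[V_1]\cdots G[V_m]$. Its letters are members of $\mathcal D$ labelled by the wqo $Q\times\mathbb F_2^d\times\mathbb F_2^d$, so they range over a wqo.

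By Theorem 3, every infinite sequence of $Q$-labelled $d$-sums contains a graph $G$ and a later graph $G'$ with labelled embeddings $G[V_i]\to G'[V'_{f(i)}]$, where $f$ is strictly increasing. Their union $h$ is injective, respects the labels, and preserves adjacency and non-adjacency within each part. For $x\in V_i$ and $y\in V_j$ with $i<j$, we have $f(i)<f(j)$, and therefore
$$M[x,y]=\alpha(x)\cdot\beta(y)=\alpha'(h(x))\cdot\beta'(h(y))=M'[h(x),h(y)].$$
So $h$ embeds $G$ into $G'$. ∎

**Proof of Lemma 12.** Let $N=\max_{r\le q}\delta_r(\mathcal C)$ and $d=2(N+1)q$. Let $\mathcal C_r$ consist of the graphs with at most one vertex, together with the induced subgraphs of all $G[(s,t]]$ with $G\in\mathcal C$ and $\rho_G(s,t)\ge r$. Then ${\downarrow}\mathcal C\subseteq\mathcal C_0$. By (1), $\rho_G$ never exceeds $q$, so $\mathcal C_{q+1}$ contains only graphs with at most one vertex and is labelled-wqo. By Lemma 11 and downward induction, it suffices to prove that
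$$\mathcal C_r\subseteq S_q\big(S_d(\mathcal C_{r+1})\big)\qquad\text{for } 0\le r\le q.$$

The right-hand side is hereditary and contains $\mathcal C_{r+1}$. So we need only treat $G[(s,t]]$, where $G\in\mathcal C$ has $n$ vertices, $s<t$ and $\rho_G(s,t)=r$. Choose a frame $(A,B)$ of size $r$ with $A\subseteq(0,s]$ and $B\subseteq(t,n]$. Let $D=D(G,A,B)$, a digraph on all the vertices of $G$.

*Blocks.* Define $s=t_0<t_1<\dots<t_m=t$ greedily: $t_i$ is the least $u>t_{i-1}$ such that $\rho_G(t_{i-1},u)=r$ or $u=t$. Call $(t_{i-1},t_i]$ the $i$-th *block*. By (1), every subinterval of $(s,t]$ has $\rho_G\ge r$. By the minimality of $t_i$, a block without its last vertex is thus either empty or an interval with $\rho_G>r$. In both cases it induces a graph of $\mathcal C_{r+1}$.

*Each component meets few blocks.* Put $b(x)=i$ for $x$ in the $i$-th block, $b(x)=1$ for $x\le s$, and $b(x)=m$ for $x>t$. Every arc $x\to y$ of $D$ satisfies
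$$b(y)\le b(x)+1.$$
Otherwise $i=b(x)+1$ satisfies $i<m$, $x\le t_{i-1}$ and $y>t_i$. Since $i<m$, we have $\rho_G(t_{i-1},t_i)=r$, and the arc contradicts Lemma 7 for $X=(0,t_{i-1}]$ and $Y=(t_i,n]$.

Two vertices in the same strongly connected component of $D$ are joined in both directions by paths with at most $N$ arcs. Their values of $b$ therefore differ by at most $N$.

*Each component is a $d$-sum.* Let $Z$ be the intersection of a strongly connected component with $(s,t]$. It lies in at most $N+1$ blocks. Separating the last vertex from each of these blocks splits $Z$ into non-empty sets $Z_1<\dots<Z_p$, with $p\le2(N+1)$ and every $G[Z_i]\in\mathcal C_{r+1}$.

Let $L'$ be the $Z\times Z$ matrix that agrees with $M$ on $Z_i\times Z_j$ for $i<j$ and is zero elsewhere. Apart from zero columns, its rows indexed by $Z_i$ form a submatrix of $M[(0,u],(u,n]]$, where $u=\max Z_i$. These rows have rank at most $q$. Hence $\operatorname{rank}L'\le pq\le d$, and $G[Z]\in S_d(\mathcal C_{r+1})$.

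*The interval is a $q$-sum of components.* List the strongly connected components of $D$ in reverse topological order, so that no arc goes from an earlier component to a later one. For $x$ in an earlier component and $y$ in a later one, we then have $M[x,y]=L[x,y]$, where $L$ is the matrix of the frame and has rank at most $r\le q$. Restricting the components and $L$ to $(s,t]$ gives $G[(s,t]]\in S_q(S_d(\mathcal C_{r+1}))$. ∎

**Proof of Lemma 13.** If $v$ is reachable from $u$ in $D(G,A,B)$, then some minimal set contains $A$, $B$ and a path from $u$ to $v$. Its size exceeds the distance from $u$ to $v$. This gives the first inequality.

For the second, let $X$ be an $r$-witness for $A,B,u,v$. By (2), $D(G[X],A,B)$ is the restriction of $D(G,A,B)$ to $X$. It contains a path from $u$ to $v$, and hence one with at most $\delta_r({\downarrow}\mathcal C)$ arcs. By minimality, $X$ consists of the vertices of that path and the entries of $A$ and $B$. So $|X|\le\delta_r({\downarrow}\mathcal C)+2r+1$.

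Finally, fix $I$ and $r$. By locality, "$(A,B)$ is a frame" and "$x\to y$" are computable Boolean combinations of adjacencies. Reachability within a set and inclusion-minimality are expressible in MSO. Substituting the formulas of $I$, we can compute an MSO formula $\psi(X)$ on words stating that $w\models\varphi_\Delta$ and that $X$ is an $r$-witness in $I(w)$.

The words $w$ with a marked set $X$ satisfying $\psi$ form an effectively regular language. Erase the unmarked letters and replace each marked letter by $a$. The result is the effectively regular language of all $a^{|X|}$, where $X$ is an $r$-witness in a graph of $\mathrm{Im}(I)$. It is finite exactly when $\omega_r(\mathrm{Im}(I))<\infty$, and finiteness of a regular language is decidable. ∎
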